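\documentclass[11pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\Cf}{\mathscr{C}_f}
\newcommand{\Prob}{\mathcal P}
\newcommand{\crit}{\operatorname{Crit}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\id}{\operatorname{id}}

\title{On Morse flow categories and time averages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Calle--Liu that a closed Riemannian manifold is homotopy equivalent to the classifying space of the flow category of any Morse function whose moduli spaces of broken flow lines are locally contractible. We place both spaces inside a space of broken flow lines weighted by probability measures. Passing to the point of mean height gives the equivalence. Averaging along the gradient flow, followed by a neighborhood retraction, gives its inverse. For an arbitrary Morse function, the same construction yields a shape equivalence.
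\end{abstract}

\maketitle

\section{Introduction}

\noindent The critical points of a Morse function $f$ on a closed Riemannian manifold $(M,g)$ are the objects of a topological category $\Cf$, in which a morphism is a broken gradient flow line. This \emph{flow category} is due to Cohen--Jones--Segal \cite{CJS}, who proposed to reconstruct $M$ as its classifying space $B\Cf$. For Morse--Smale flows the reconstruction is treated in \cite[\S12.2]{CIN} and in recent work of Fourel \cite{Fourel}, who also identifies $\Cf$ with an exit path $\infty$-category. Those arguments depend on transversality.

Cohen--Jones--Segal also claimed that $B\Cf\simeq M$ with no transversality assumption. Calle--Liu \cite{CL} located a gap in the argument and gave a counterexample on $S^2\times S^1$. They then proved the claim for \emph{tame} Morse functions, meaning those for which the morphism spaces of $\Cf$ are locally contractible. Our purpose is to give a simpler proof of their theorem.

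\begin{theorem}[Calle--Liu; Theorem~\ref{thm:main}]\label{intro:main}
For every tame Morse function $f$ on a closed Riemannian manifold $(M,g)$, the classifying space $B\Cf$ is homotopy equivalent to $M$.
\end{theorem}

The proof in \cite{CL} replaces $\Cf$ by its twisted arrow category, using edgewise subdivision, and then by a marked variant, using a topological form of Quillen's Theorem~A. After a skeleton-by-skeleton study of the resulting classifying space, Smale's Vietoris mapping theorem \cite{Smale} gives a weak equivalence, and Whitehead's theorem gives a homotopy equivalence. We use none of these steps, and instead construct the homotopy inverse directly.

The idea is to read barycentric coordinates as masses. A point of $B\Cf$ is then a broken flow line carrying a probability measure on its critical points. If the mass is allowed to sit anywhere on the line, we obtain a larger compact space $X$, which contains $M$ as the set of Dirac masses. A linear homotopy deforms $X$ onto $M$. On the other hand, $B\Cf\subseteq X$ is the zero set of the energy $\int\|\nabla f\|^2\,d\mu$, and averaging any measure along the flow for time $T$ brings its energy down to at most $(\max f-\min f)/T$. Thus $X$ can be deformed into every neighborhood of $B\Cf$. Tameness is needed only to retract one such neighborhood onto $B\Cf$. This step uses Borsuk's textbook criterion for neighborhood retracts (Theorem~\ref{thm:borsuk}), which is also an ingredient of \cite{CL}.

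Since tameness enters so late, the argument also shows how much of the original claim is true in general. We write $[Y,K]$ for the set of homotopy classes of maps $Y\to K$.

\begin{theorem}[Theorem~\ref{thm:shape}]\label{intro:shape}
For every Morse function $f$ on a closed Riemannian manifold $(M,g)$, there is a map $B\Cf\to M$ which is a shape equivalence, that is, which induces a bijection $[M,K]\to[B\Cf,K]$ for every CW complex $K$. In particular, $B\Cf\simeq M$ if and only if $B\Cf$ has the homotopy type of a CW complex.
\end{theorem}

Several ingredients come from earlier work. Comparing $B\Cf$ with $M$ through decorated flow lines is the strategy of \cite{CJS,CL}, where the decoration is a marked point. From \cite[\S2.2]{CL} we take the device of recording a broken flow line by its intersections with finitely many level sets. Viewing simplices as sets of probability measures, and contracting a measure linearly to a mean, is the method of Adamaszek--Adams--Frick \cite{AAF} for Vietoris--Rips thickenings. The time averages are those of Krylov--Bogolyubov \cite{KB}. Finally, the passage from a deformation into small neighborhoods to an equivalence is familiar from the shape theory of attractors; see for instance \cite{KR}. Our contribution is the space $X$, which lets these ideas be applied to the flow category.

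\subsection{Outline}
Section~\ref{sec:prelim} fixes definitions. In Section~\ref{sec:main} we construct $X$ and prove Theorem~\ref{intro:main}. Theorem~\ref{intro:shape} is proved afterwards, in Section~\ref{sec:general}. Appendix~\ref{app} recalls why the moduli spaces are compact even without transversality.

\section{Preliminaries on gradient flows}\label{sec:prelim}

Throughout, $(M,g)$ is a smooth closed Riemannian manifold with distance function $d$, and $f\colon M\to\RR$ is a Morse function. The set $\crit(f)$ of critical points is finite. We call $f(x)$ the \emph{height} of $x$.

\subsection{Broken flow lines}
The flow $\varphi_t$ of $-\nabla f$ satisfies
\begin{equation}\label{eq:descent}
\frac{d}{dt}f(\varphi_t x)=-\|\nabla f(\varphi_t x)\|^2 .
\end{equation}
By a \emph{flow line} we mean the orbit of a non-critical point. Each flow line runs from a critical point to a strictly lower one.

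\begin{definition}
A \emph{broken flow line} from $p\in\crit(f)$ to $q\in\crit(f)$ is a subset
\[
\gamma=\{p_0\}\cup\ell_1\cup\{p_1\}\cup\dots\cup\ell_k\cup\{p_k\}\subseteq M,\qquad k\geq0,
\]
where $p_0=p$, $p_k=q$, and $\ell_i$ is a flow line from $p_{i-1}$ to $p_i$. The \emph{moduli space} $\Mbar(p,q)$ is the set of these subsets, topologized by the Hausdorff metric.
\end{definition}

Such a $\gamma$ is invariant under the flow, and $f$ maps it homeomorphically onto $[f(q),f(p)]$. We write $\gamma(h)$ for its point of height $h$, and we put $\gamma(h)=p$ for $h>f(p)$ and $\gamma(h)=q$ for $h<f(q)$. A \emph{segment} of $\gamma$ is a non-empty compact connected subset of $\gamma$, so it is a subarc or a point. The following fact is standard; a proof is included in Appendix~\ref{app}.

\begin{lemma}\label{lem:compact}
Each $\Mbar(p,q)$ is compact, and the map $\Mbar(p,q)\times\RR\to M$ given by $(\gamma,h)\mapsto\gamma(h)$ is continuous.
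\end{lemma}

\subsection{Tameness}

\begin{definition}[\cite{CL}]
A space is \emph{locally contractible} if every open neighborhood $V$ of any point contains an open neighborhood $V'$ of that point whose inclusion $V'\hookrightarrow V$ is null-homotopic. We call $f$ \emph{tame} if all the spaces $\Mbar(p,q)$ have this property.
\end{definition}

Local contractibility passes to finite products, by taking products of null-homotopies. We will use it through the following classical result.

\begin{theorem}[Borsuk; see {\cite[Theorem A.7]{Hatcher}}]\label{thm:borsuk}
A compact, locally contractible subset of a Euclidean space is a retract of an open neighborhood.
\end{theorem}

\section{The theorem of Calle--Liu}\label{sec:main}

This section is devoted to the following statement.

\begin{theorem}\label{thm:main}
If $f$ is tame, then $B\Cf$ is homotopy equivalent to $M$.
\end{theorem}

We describe the points of $B\Cf$ in Section~\ref{sec:cat}. In Section~\ref{sec:X} we build the space $X$ and its two deformations, for an arbitrary Morse function. Tameness is used only in Section~\ref{sec:proof}.

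\subsection{The flow category and its classifying space}\label{sec:cat}
The category $\Cf$ has object set $\crit(f)$ and morphism spaces $\Mbar(p,q)$. Composition is union, and the identity of $p$ is $\{p\}$. The realization of its nerve is
\[
B\Cf=\Big(\coprod_{n\geq 0}\ \coprod_{p_0,\dots,p_n}\Mbar(p_0,p_1)\times\dots\times\Mbar(p_{n-1},p_n)\times\Delta^n\Big)\Big/\sim .
\]
In a tuple $(\gamma_1,\dots,\gamma_n;t_0,\dots,t_n)$, we regard the barycentric coordinate $t_i$ as a mass at $p_i$. The face and degeneracy relations are then the following two moves.
\begin{itemize}
\item A vertex $p_i$ of mass zero may be deleted. If $0<i<n$ we compose $\gamma_i$ with $\gamma_{i+1}$, and otherwise we discard the one morphism adjacent to $p_i$.
\item An identity $\gamma_i$ may be deleted, and the masses $t_{i-1}$ and $t_i$ added.
\end{itemize}
Hence every point is represented by a \emph{reduced} tuple, one with $f(p_0)>\dots>f(p_n)$ and all $t_i>0$. Reduced tuples have $n<|\crit(f)|$, so $B\Cf$ is compact by Lemma~\ref{lem:compact}.

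\subsection{An intermediary space}\label{sec:X}
Let $\Prob(M)$ be the space of Borel probability measures on $M$ with the weak topology, and let $\delta_x$ denote the Dirac mass at $x$. The space $\Prob(M)$ is compact and metrizable \cite[Theorems 6.4 and 6.5]{Walters}. If $u\colon Y\times M\to\RR$ is continuous, then $y\mapsto u(y,\cdot)$ is continuous in the supremum norm, so $\int u(y,x)\,d\mu(x)$ is jointly continuous in $(y,\mu)$. This observation and Lemma~\ref{lem:compact} give the continuity of the formulas below.

\begin{definition}
A \emph{weighted flow line} is a pair $(\gamma,\mu)$ in
\[
\widetilde X=\Big\{(\gamma,\mu)\in\coprod_{p,q}\Mbar(p,q)\times\Prob(M)\ \Big|\ \mu(\gamma)=1\Big\}.
\]
Its \emph{span} is the smallest segment of $\gamma$ containing $\supp\mu$. Let $X$ be the quotient of $\widetilde X$ in which pairs with the same measure and the same span are identified. We write $[\gamma,\mu]$ for the class of $(\gamma,\mu)$.
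\end{definition}

Equivalently, $[\gamma,\mu]=[\gamma',\mu]$ exactly when $\mu$ is supported on a common segment of $\gamma$ and $\gamma'$.

\begin{lemma}\label{lem:X}
The space $X$ is compact Hausdorff.
\end{lemma}
\begin{proof}
The space $\widetilde X$ is the zero set of the continuous function $\int d(x,\gamma)\,d\mu(x)$ on a compact space, so $\widetilde X$ and $X$ are compact. Fix an embedding $M\subseteq\RR^N$. For $h\in\RR$, define a continuous map $e_h\colon\widetilde X\to\RR^N$ by
\begin{equation}\label{eq:eh}
e_h(\gamma,\mu)=\Big(\int\max(f-h,0)\,d\mu\Big)\Big(\int\max(h-f,0)\,d\mu\Big)\,\gamma(h).
\end{equation}
The endpoints of the span are the highest and lowest points of $\supp\mu$. The scalar in \eqref{eq:eh} depends only on $\mu$, and it is nonzero exactly when $h$ lies strictly between the heights of these endpoints. So, given $\mu$, the vector $e_h$ records the point of the span at height $h$ for such $h$, and it vanishes for all other $h$. Therefore the $e_h$ descend to $X$, and together with $[\gamma,\mu]\mapsto\mu$ they separate its points.
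\end{proof}

It follows that $\widetilde X\times[0,1]\to X\times[0,1]$ is a closed surjection, and hence restricts to a quotient map over every subspace. To define a homotopy on a subspace of $X$, it therefore suffices to give a continuous formula on representatives and check that it is well defined.

Define the \emph{energy} $E\colon X\to[0,\infty)$ and its zero set by
\[
E[\gamma,\mu]=\int\|\nabla f\|^2\,d\mu,\qquad X_0=E^{-1}(0)=\{[\gamma,\mu]\mid\supp\mu\subseteq\crit(f)\}.
\]

\begin{lemma}\label{lem:model}
There is a homeomorphism $B\Cf\to X_0$ given by
\[
(\gamma_1,\dots,\gamma_n;t_0,\dots,t_n)\longmapsto\Big[\{p_0\}\cup\gamma_1\cup\dots\cup\gamma_n,\ \sum_i t_i\delta_{p_i}\Big].
\]
\end{lemma}
\begin{proof}
The two moves of Section~\ref{sec:cat} change neither the measure nor the span, so the formula defines a continuous map on $B\Cf$. Each $[\gamma,\mu]\in X_0$ comes from exactly one reduced tuple: the $p_i$ are the atoms of $\mu$ in order of decreasing height, the $t_i$ are their masses, and the $\gamma_i$ are the pieces into which they cut the span. Thus the map is a continuous bijection from a compact space to a Hausdorff space.
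\end{proof}

Our first deformation moves all the mass to the point of mean height.

\begin{lemma}\label{lem:mean}
The formulas
\[
\pi[\gamma,\mu]=\gamma\Big(\int f\,d\mu\Big),\qquad j(x)=[\gamma,\delta_x]\quad\text{for any }\gamma\ni x
\]
define continuous maps $\pi\colon X\to M$ and $j\colon M\to X$ with $\pi j=\id_M$ and $j\pi\simeq\id_X$.
\end{lemma}
\begin{proof}
The point $\gamma(\int f\,d\mu)$ lies in the span, so $\pi$ is well defined, and hence continuous. Every $x$ lies on a broken flow line, namely the closure of its orbit, and $j(x)$ does not depend on the choice of $\gamma$ because the span is $\{x\}$. Clearly $\pi j=\id_M$. The Dirac masses form a closed subset of $\Prob(M)$, so $j(M)$ is closed in $X$ and therefore compact. The continuous bijection $\pi\colon j(M)\to M$ is then a homeomorphism, so its inverse $j$ is continuous. Finally,
\[
([\gamma,\mu],s)\longmapsto\big[\gamma,\ (1-s)\mu+s\,\delta_{\pi[\gamma,\mu]}\big]
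\]
is a homotopy from $\id_X$ to $j\pi$. It is well defined because all these measures are supported on the span of $(\gamma,\mu)$.
\end{proof}

\begin{remark}
The gap in \cite{CJS} is that the flow line through $x$ need not vary continuously with $x$; see \cite[\S3.2]{CL}. The map $j$ avoids this problem because a Dirac mass forgets the line on which it sits.
\end{remark}

Our second deformation spreads the mass along the flow.

\begin{lemma}\label{lem:average}
For every open set $U\subseteq X$ containing $X_0$, there is a map $A\colon X\to X$ which is homotopic to $\id_X$, fixes $X_0$ pointwise, and has image in $U$.
\end{lemma}
\begin{proof}
For $T\geq0$ and $\mu\in\Prob(M)$, define $\mu_T\in\Prob(M)$ by
\[
\int u\,d\mu_T=\int_M\int_0^1u(\varphi_{sT}x)\,ds\,d\mu(x),\qquad u\in C(M).
\]
It depends continuously on $(T,\mu)$. If $\mu$ is supported on a segment $\sigma$, then $\mu_T$ is supported on the compact connected set $\bigcup_{0\leq t\leq T}\varphi_t(\sigma)$. By flow invariance, this set is a segment of every broken flow line containing $\sigma$. Hence
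\[
A_T[\gamma,\mu]=[\gamma,\mu_T]
\]
is a well-defined continuous family of maps $X\to X$ with $A_0=\id_X$. Each $A_T$ fixes $X_0$ pointwise, since the flow fixes the critical points. For $T>0$, equation \eqref{eq:descent} gives
\[
E(A_T[\gamma,\mu])=\frac1T\int\big(f(x)-f(\varphi_Tx)\big)\,d\mu(x)\leq\frac{\max f-\min f}{T}.
\]
As $E$ has a positive lower bound on the compact set $X\setminus U$, we may take $A=A_T$ for large $T$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
It remains to retract a neighborhood of $X_0$ onto $X_0$. One more linear homotopy transfers local contractibility from the moduli spaces to $X_0$.

\begin{lemma}\label{lem:lc}
If $f$ is tame, then $X_0$ is locally contractible.
\end{lemma}
\begin{proof}
Fix $b\in X_0$. Let $\beta$ be its measure, with atoms $p_0,\dots,p_n$ in order of decreasing height, and let $F\subseteq X_0$ be the set of points whose measure is $\beta$. With the masses held fixed, the formula of Lemma~\ref{lem:model} gives a continuous bijection
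\[
\Mbar(p_0,p_1)\times\dots\times\Mbar(p_{n-1},p_n)\longrightarrow F,
\]
where the product is a point if $n=0$. By compactness this is a homeomorphism, so $F$ is locally contractible.

Let $O\subseteq X_0$ be the open neighborhood of $b$ on which every $p_i$ has positive mass. The span of any point of $O$ contains all the $p_i$, so
\[
G_s\colon O\to X_0,\qquad G_s[\gamma,\mu]=[\gamma,(1-s)\mu+s\beta]
\]
is a well-defined homotopy. It starts at the inclusion, fixes $b$, and satisfies $G_1(O)\subseteq F$.

Given an open neighborhood $V$ of $b$ in $X_0$, choose an open neighborhood $W$ of $b$ in $F\cap V$ such that $W\hookrightarrow F\cap V$ is null-homotopic. The set
\[
V'=\{z\in O\mid G_1(z)\in W\text{ and }G_s(z)\in V\text{ for all }s\in[0,1]\}
\]
contains $b$, and it is open because $[0,1]$ is compact. The homotopy $G$ deforms $V'$ into $W$ within $V$, so $V'\hookrightarrow V$ is null-homotopic.
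\end{proof}

\begin{lemma}\label{lem:retract}
If $f$ is tame, then $X_0$ is a retract of an open subset of $X$.
\end{lemma}
\begin{proof}
Choose a finite set $H\subseteq\RR$ with one point strictly between each two consecutive critical values. The masses $\mu(\{p\})$ for $p\in\crit(f)$, together with the vectors $e_h$ of \eqref{eq:eh} for $h\in H$, define a continuous map $e\colon X_0\to\RR^D$ for some $D$. This map is injective. Indeed, the masses determine $\mu$, and the span is a broken flow line between two of its atoms (possibly equal). Each flow line in the span crosses a level $h\in H$ and is the orbit of the crossing point, which can be read off from $\mu$ and $e_h$. Since $X_0$ is compact, $e$ is an embedding.

By Lemma~\ref{lem:lc} and Theorem~\ref{thm:borsuk}, there is a retraction $\rho\colon\Omega\to e(X_0)$ with $\Omega\subseteq\RR^D$ open. By Tietze's theorem, $e$ extends to a map $\bar e\colon X\to\RR^D$. Then $e^{-1}\rho\,\bar e$ retracts $\bar e^{-1}(\Omega)$ onto $X_0$.
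\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:model}, it suffices to find a homotopy inverse of $\pi|_{X_0}\colon X_0\to M$. Let $r\colon U\to X_0$ be a retraction as in Lemma~\ref{lem:retract}. The maps $\pi r$ and $\pi|_U$ agree on $X_0$. After shrinking $U$, we may assume that the distance between their values is everywhere less than the injectivity radius of $M$. Shortest geodesics then give a homotopy $\pi r\simeq\pi|_U$.

Choose $A$ as in Lemma~\ref{lem:average} for this $U$, and set $\psi=rAj\colon M\to X_0$. Using Lemma~\ref{lem:mean}, we obtain
\[
\pi\psi=(\pi r)Aj\simeq\pi Aj\simeq\pi j=\id_M
\]
and
\[
\psi\,\pi|_{X_0}=rA\,(j\pi)|_{X_0}\simeq rA|_{X_0}=\id_{X_0}.\qedhere
\]
\end{proof}

\section{A substitute for the general claim}\label{sec:general}

Without tameness the retraction $r$ may not exist. However, maps from $X_0$ to a CW complex still extend to a neighborhood, which is enough to apply Lemma~\ref{lem:average}. We identify $B\Cf$ with $X_0$ and write $\pi_f=\pi|_{X_0}$.

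\begin{theorem}\label{thm:shape}
For every Morse function $f$ and every CW complex $K$, the map $\pi_f^*\colon[M,K]\to[B\Cf,K]$ is a bijection. Moreover, $\pi_f$ is a homotopy equivalence if and only if $B\Cf$ has the homotopy type of a CW complex.
\end{theorem}
\begin{proof}
A map to $K$ from a closed subset of a compact Hausdorff space extends over a neighborhood of that subset. This follows from Tietze's theorem, because the image lies in a finite subcomplex, and a finite CW complex is a retract of an open subset of a Euclidean space \cite[Proposition A.1 and Corollary A.10]{Hatcher}.

By Lemma~\ref{lem:mean}, the first claim says that restriction $[X,K]\to[X_0,K]$ is bijective. Given $u\colon X_0\to K$, extend it to $\bar u\colon U\to K$ on an open neighborhood and choose $A$ as in Lemma~\ref{lem:average}. Then $\bar uA$ extends $u$ over $X$, which proves surjectivity.

Now suppose that $u_0,u_1\colon X\to K$ have homotopic restrictions to $X_0$. Together with the homotopy, they define a map on $(X\times\{0,1\})\cup(X_0\times[0,1])$, which extends over a neighborhood in $X\times[0,1]$. That neighborhood contains $U\times[0,1]$ for some open $U\supseteq X_0$, so $u_0|_U\simeq u_1|_U$. Choosing $A$ for this $U$ gives $u_0\simeq u_0A\simeq u_1A\simeq u_1$, which proves injectivity.

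The manifold $M$ has the homotopy type of a CW complex, so the condition in the second claim is necessary. If it holds, the first claim applies with $B\Cf$ or $M$ in place of $K$. Surjectivity gives $\psi\colon M\to B\Cf$ with $\psi\pi_f\simeq\id$. Then $\pi_f\psi\pi_f\simeq\pi_f$, and injectivity gives $\pi_f\psi\simeq\id_M$.
\end{proof}

\begin{remark}
For a compact Hausdorff space $Y$, the \v Cech cohomology group $\check H^n(Y;\ZZ)$ is naturally isomorphic to $[Y,K(\ZZ,n)]$ \cite{Huber}. Hence $\check H^*(B\Cf;\ZZ)\cong H^*(M;\ZZ)$ for every Morse function. In the counterexample on $S^2\times S^1$ from \cite[\S4]{CL}, the singular homology group $H_3(B\Cf)$ vanishes. Theorem~\ref{thm:shape} shows that nevertheless $\check H^3(B\Cf;\ZZ)\cong\ZZ$, and that this classifying space is not homotopy equivalent to any CW complex.
\end{remark}

\appendix
\section{Compactness of the moduli spaces}\label{app}

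Compactness is often stated under the Morse--Smale condition, so we recall an Arzel\`a--Ascoli argument that does not use it. The parametrization by height is that of \cite{CJS}.

\begin{proof}[Proof of Lemma~\ref{lem:compact}]
We may assume $f(q)<f(p)$, since otherwise $\Mbar(p,q)$ has at most one point. Let $S$ be the set of continuous paths $u\colon[f(q),f(p)]\to M$ from $q$ to $p$ such that $f(u(h))=h$ for all $h$, and such that $u'=\nabla f/\|\nabla f\|^2$ wherever $u(h)$ is not critical. Such a path meets $\crit(f)$ finitely many times and traces out a flow line between consecutive meetings. Taking images is therefore a bijection $S\to\Mbar(p,q)$, and it is continuous for the uniform metric on $S$. If $S$ is compact, this bijection is a homeomorphism and both claims follow.

The set $S$ is closed under uniform limits: near a height at which the limiting path is not critical, we can pass to the limit in the integral form of the differential equation. To see that $S$ is equicontinuous, let $m=|\crit(f)|$ and take any $\varepsilon>0$ so small that the closed $\varepsilon$-balls about the critical points are disjoint. Outside these balls we have $\|\nabla f\|\geq c_\varepsilon>0$, so every $u\in S$ has speed at most $1/c_\varepsilon$ there. Given heights $a<b$, treat the balls one at a time, replacing the part of $u|_{[a,b]}$ between its first and last visits to the ball by a path of length at most $2\varepsilon$ inside it. This shows that
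\[
d(u(a),u(b))\leq 2m\varepsilon+(b-a)/c_\varepsilon .
\]
Hence $S$ is equicontinuous, and it is compact by the Arzel\`a--Ascoli theorem.
\end{proof}

\end{document}
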